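\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sin}{{\mathbf s}_{\mathrm{in}}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\norme}[1]{\Vert #1\Vert}
\newcommand{\crochet}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypotheses}[theorem]{Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title{Competitive exclusion and trait substitution sequence\\ in mass-structured chemostat models}
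\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behavior of the mass-structured chemostat, in which several growth-fragmentation equations are coupled through a single substrate. We prove that competitive exclusion holds at low dilution rates for general growth speeds, division rates and division kernels: from any initial state, and for any number of strains, only those with the lowest break-even concentration survive. No reduction to ordinary differential equations and no monotonicity in the substrate are assumed. The proof is a bound on the total variation of the substrate, based on a uniform estimate of the response of the mass distribution to a varying environment. We then turn to the stochastic individual-based model with rare mutations. We prove that it converges to a trait substitution sequence whenever the deterministic model has the exclusion property, hence unconditionally at low dilution rates.

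\paragraph{Mathematics Subject Classification (MSC2010):}
35Q92, 35B40, 60J80, 60J85, 92D15, 92D25.
\end{abstract}

\section{Introduction}

In a chemostat, micro-organisms compete for a substrate which is supplied at a constant rate, while the culture is diluted at a rate $D$. When each strain is described by its biomass only, the outcome is classical: the strain able to persist at the lowest substrate concentration eliminates the others \citep{hsu1977,smith1995}. This competitive exclusion principle underlies the description of evolution as a \emph{trait substitution sequence}, in which each successful mutant replaces the resident population before the next one appears \citep{metz1996}. Such a process was derived from individual-based models by \citet{champagnat2006} for logistic populations and by \citet{meleard2009} for age-structured ones. Unstructured chemostats were treated by \citet{champagnat2014}.

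Bacteria, however, grow and divide, and their uptake depends on their mass. The corresponding model goes back to \citet{fredrickson1967}, and \citet{campillo2015} obtained it as the limit of an individual-based process. \citet{campillo2016} proved that a mutant in a constant environment survives with positive probability exactly when the principal eigenvalue of a growth-fragmentation operator is positive. In the last section of their paper, they describe the trait substitution sequence that should follow. This description rests on three unproved statements: a resident population converges to an equilibrium; the stochastic process stays near this equilibrium, even in the presence of a rare mutant; and a successful mutant excludes the resident. The numerical study of \citet{fritsch2017} relies on the same statements.

To our knowledge, global results for size-structured chemostats are restricted to models which reduce to ordinary differential equations. This is the case when the substrate only sets the pace of the cell cycle \citep{diekmann1983}, when growth is proportional to mass \citep{heijmans1984}, or when the moments satisfy a closed system (\citealp{cushing1989}; \citealp[Chapter~9]{smith1995}); see also \citet{smith1996} for a matrix model. A cell with Gompertz growth and a division rate depending on its mass fits in none of these classes. For the general model, conditions for the eigenvalue to increase with the substrate are given by \citet{campillo2017}. For a single age-structured population, sufficient conditions for global stability were recently found by \citet{karafyllis2026}.

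The goal of this work is to prove the three statements above. Theorem~\ref{th.ce} shows that, for general coefficients, there is a threshold $D_0>0$ below which competitive exclusion holds. The result is global in the initial condition, and $D_0$ does not depend on the number of strains or on how close they are to each other. The winner is identified, as $D\to0$, by an explicit scalar equation. Theorem~\ref{th.tss} shows that, at any dilution rate, exclusion in the deterministic model implies the convergence of the individual-based model to the trait substitution sequence. It requires no linear stability and allows neutral mutants.

The difficulty is that the mass distribution keeps a memory of past substrate concentrations. A low dilution rate does not remove this memory. At equilibrium the cell cycle lasts a time of order $1/D$, so the mass distribution relaxes no faster than the vessel is renewed. We show instead that, on this time scale, the \emph{variation} of the mass distribution is bounded by a small multiple of the variation of the logarithm of the substrate (Proposition~\ref{prop.response}). Selection can only increase the mean growth rate, as in Fisher's fundamental theorem, and together these facts bound the total variation of the substrate. Bounds of this kind were introduced for populations without physiological structure by \citet{perthame2008}, and applied to chemostats by \citet{lorz2014}. We also use a Feynman--Kac representation as in \citet{bertoin2018}, and a contraction argument in the spirit of \citet{champagnat2016} and \citet{bansaye2020}. The decomposition of an invasion into successive phases is that of \citet{champagnat2006}.

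Some restriction on $D$ has to be expected. Our assumptions allow inhibition by the substrate, which produces multiple attractors even without structure \citep{butler1985}, and the cell cycle is known to sustain oscillations in related models \citep{pascual1997}. We do not determine the largest admissible $D_0$.

Section~\ref{sec.model} describes the deterministic and stochastic models. Section~\ref{sec.ce} is devoted to competitive exclusion, and Section~\ref{sec.tss} to the trait substitution sequence.

\section{Modeling of the problem}
\label{sec.model}

\subsection{Basic mechanisms}

A cell has a trait $c$, in a Borel subset $\C$ of a Euclidean space, and a mass $x\le M$. The substrate concentration is $S\in[0,\Sin]$, where $\Sin$ is the input concentration. The mechanisms are those of \citet[Section~6]{campillo2016}.
\begin{enumerate}
\item \textbf{Division:} at rate $b(S,c,x)$, the cell splits into cells of masses $\alpha x$ and $(1-\alpha)x$, where $\alpha$ has density $q(c,\cdot)$.
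\item \textbf{Washout:} the cell is removed at rate $D$.
\item \textbf{Growth:} the mass increases at speed $g(S,c,x)$, at the expense of the substrate. Units are chosen so that the yield is $1$.
\end{enumerate}
We fix constants $K\ge1$, $\alpha_0\in(0,1/2)$ and $0<m_-\le m_+<M$. Masses belong to $I=[x_0,M]$, where $x_0=\alpha_0m_-$. All coefficients are Borel, and the following assumptions hold throughout.

\begin{hypotheses}
\label{hyp}
For any $c\in\C$:
\begin{enumerate}
\item $q(c,\cdot)$ is a $K$-Lipschitz probability density on $\RR$, symmetric about $1/2$, which vanishes outside $[\alpha_0,1-\alpha_0]$.
\item $g(S,c,x)=S\,G(S,c,x)$, where $G$ is $C^1$ in $(S,x)$, $G(S,c,M)=0$, $|\partial_xG|\le K$ and $|\partial_SG|\le KG$. For any $y<M$, the infimum of $G$ on $[0,\Sin]\times\C\times[x_0,y]$ is positive.
\item $b$ is $C^1$ in $(S,x)$, $|\partial_xb|\le K$, $|\partial_Sb|\le Kb$, and $b(S,c,x)\le Kb(S,c,y)$ for $x\le y$. There is $m_c\in[m_-,m_+]$ such that $b(S,c,x)=0$ for $x\le m_c$. Moreover, for $0<y\le M-m_+$,
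\[
\theta(y):=\inf\{b(S,c,x)\,:\,S\in[0,\Sin],\ c\in\C,\ x\ge m_c+y\}>0\,.
\]
\end{enumerate}
\end{hypotheses}

In particular $I$ is stable under growth and division, and $G$ and $b$ are bounded by $KM$. A typical example is the Monod--Gompertz speed $g=r_{\max}\frac{S}{K_r+S}\,x\log(M/x)$, with a smooth non-decreasing division rate which vanishes below a threshold. Division may be strongly asymmetric, and $g$ need not be a product.

\subsection{Integro-differential model}

For $f\in C^1(I)$ we set
\[
L_{S,c}f(x)=g(S,c,x)f'(x)+b(S,c,x)\Big(2\int_0^1q(c,\alpha)f(\alpha x)\,\dif\alpha-f(x)\Big)-Df(x)\,.
\]
Given traits $c_1,\dots,c_d$, the populations are finite non-negative measures $r^i_t$ on $I$ such that, for any $f\in C^1(I)$,
\begin{equation}
\label{eq.pde}
\frac{\dif}{\dif t}\crochet{r^i_t,f}=\crochet{r^i_t,L_{S_t,c_i}f}\,,\qquad
\frac{\dif}{\dif t}S_t=D(\Sin-S_t)-\sum_{i=1}^d\crochet{r^i_t,g(S_t,c_i,\cdot)}\,.
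\end{equation}
The first equation is the weak form of the growth-fragmentation equation. The biomasses are $X^i_t=\crochet{r^i_t,\id}$ and $X_t=\sum_iX^i_t$. Since division conserves mass,
\begin{equation}
\label{eq.balance}
z_t:=\Sin-S_t-X_t=z_0\,e^{-Dt}\,.
\end{equation}

We use the norm $\norme{r}=\sup\{\crochet{r,f}:\norme{f}_\infty+\norme{f'}_\infty\le1\}$. It metrizes the weak convergence of non-negative measures, so closed sets of states with bounded biomass are compact. For a given continuous path $S$, the backward equation $\partial_sf+L_{S_s,c}f=0$ is well posed in $C^1(I)$, because the growth flow is $C^1$ and the division term is a bounded operator on $C^1(I)$. By duality, the first equation in \eqref{eq.pde} has a unique solution, and by Duhamel's formula this solution is Lipschitz in $r^i_0$ and in the path $S$ on bounded time intervals. The usual fixed point argument and \eqref{eq.balance} then show that \eqref{eq.pde} defines a global continuous semiflow $(\Theta_t)_{t\ge0}$.

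For constant $S>0$, let $P^{S,c}_t$ be the semigroup generated by $L_{S,c}$. The deterministic invasion fitness is
\[
\Lambda(S,c)=\lim_{t\to\infty}\frac1t\log\norme{P_t^{S,c}1}_\infty\,.
\]

\subsection{Individual-based model}

Let $n$ be the volume of the vessel. The population is the measure $\nu^n_t$ on $\C\times I$ which gives weight $1/n$ to each cell. Cells divide, grow and are removed as above, and
\[
\frac{\dif}{\dif t}S^n_t=D(\Sin-S^n_t)-\crochet{\nu^n_t,g(S^n_t,\cdot,\cdot)}\,.
\]
At each division, with probability $\gamma_n$, the daughter of mass $\alpha x$ is a mutant whose trait is drawn from a probability kernel $\kappa(c,\dif c')$. See \citet{campillo2015} for the construction from Poisson measures.

\section{Competitive exclusion}
\label{sec.ce}

This section is devoted to the proof of the following theorem.

\begin{theorem}
\label{th.ce}
There exists $D_0>0$, depending only on $\Sin$, $M$ and the bounds in Assumptions~\ref{hyp}, such that the following holds for $0<D\le D_0$.
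\begin{enumerate}
\item For any $c$, there is $S_c^*\in(0,\Sin)$ such that $\Lambda(S,c)$ has the sign of $S-S_c^*$ on $(0,\Sin]$. The system \eqref{eq.pde} with the single trait $c$ has a unique equilibrium $E_c=(S^*_c,r^*_c)$ with $r_c^*\ne0$. For any $R>1$, the solutions with $X_0\in[1/R,R]$ converge to $E_c$ exponentially fast and uniformly.
\item Let $d\ge1$, let $c_1,\dots,c_d\in\C$ and let $r^i_0\neq0$ for all $i$. Then
\[
S_t\xrightarrow[t\to\infty]{}S^*:=\min_iS^*_{c_i}\,,
\]
and $r^i_t\to0$ exponentially fast whenever $S^*_{c_i}>S^*$. If the minimum is reached at a single index $i$, then $r^i_t\to r^*_{c_i}$.
\item As $D\to0$, $D/S^*_c$ converges, uniformly in $c$, to the unique solution $\lambda_0(c)$ of
\begin{equation}
\label{eq.lambda0}
2\int_0^1q(c,\alpha)\exp\Big(-\lambda_0\int_{\alpha m_c}^{m_c}\frac{\dif x}{G(0,c,x)}\Big)\dif\alpha=1\,.
\end{equation}
\end{enumerate}
\end{theorem}

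\subsection{Tagged cell and a priori bounds}

Fix a trait, which we drop from the notation, and a continuous path $S$. We set
\[
V=\frac Gx\,,\qquad \Pi F(x)=\int_0^12\alpha\,q(\alpha)F(\alpha x)\,\dif\alpha\quad(x\ge m)\,.
\]
By symmetry, $2\alpha q(\alpha)$ is a probability density. The \emph{tagged cell} is the Markov process $Y$ which grows at speed $g$ and jumps at rate $b$ according to $\Pi$. For $f(x)=xF(x)$ we have $L_Sf=x\,[gF'+b(\Pi F-F)+(SV-D)F]$, so that
\begin{equation}
\label{eq.fk}
\crochet{r_t,f}=\int_I x\,\EE_x\Big[e^{\int_0^t(S_sV(S_s,Y_s)-D)\,\dif s}F(Y_t)\Big]r_0(\dif x)\,.
\end{equation}
Let $\pi_t(\dif x)=x\,r_t(\dif x)/\crochet{r_t,\id}$ be the distribution of the biomass and let $v_t=\pi_t(V(S_t,\cdot))$. The biomass grows at rate $S_tv_t-D$, and $v_t\le v_+:=KM/x_0$.

\begin{lemma}
\label{lem.apriori}
\begin{enumerate}
\item There is $v_->0$, independent of $D$, $c$, $r_0$ and the path $S$, such that $v_t\ge v_-$ for $t\ge1$.
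\item Let $D\le v_-\Sin/4$ and $R>1$. There is $t_0\ge1$ such that any solution of \eqref{eq.pde} with $X_0\in[1/R,R]$ satisfies, for $t\ge t_0$,
\[
X_t\ge\Sin/2\,,\qquad S_t\in J_D:=\big[D/(2v_+),\,2D/v_-\big]\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $g\le K\Sin(M-x)$, the quantity $M-Y$ is multiplied by at least $e^{-K\Sin}$ in one unit of time. Let $y=(m_++M)/2$. If $Y_{t-1}>y$, a jump occurs before time $t$ with probability at least $1-e^{-\theta(y-m_+)}$, and just after this jump $M-Y\ge\alpha_0M$. Hence, whatever $Y_{t-1}$, the event $M-Y_t\ge e^{-K\Sin}\min(M-y,\alpha_0M)$ has a probability bounded below. Over one unit of time the weight $e^{\int SV}$ lies in $[1,e^{\Sin v_+}]$. Point~1 follows from \eqref{eq.fk} and the lower bound on $G$.

For $t\ge1$, \eqref{eq.balance} gives
\[
v_-(\Sin-X-z)-D\le\frac1X\frac{\dif X}{\dif t}\le v_+(\Sin-X-z)-D\,,
\]
and $X_1\ge e^{-D}/R$. By comparison with logistic equations, $X_t$ approaches the interval $[\Sin-D/v_-,\Sin-D/v_+]$ uniformly. Point~2 follows from \eqref{eq.balance}.
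\end{proof}

\subsection{Mixing of the mass distribution}
\label{subsec.mixing}

We now use the time $\tau=\int S\,\dif t$, and a dot denotes $\dif/\dif\tau$. In this subsection and the next, $(S_\tau)_{\tau\ge0}$ is an \emph{arbitrary} $C^1$ path in $J_D$, and $D$ is small. The positive constants $C$ and $\omega$ depend only on $\Sin$, $M$ and the bounds in Assumptions~\ref{hyp}. We write $\eps$ for any quantity which depends only on these data and on $D$, and tends to $0$ with $D$. Further dependences are shown by subscripts. The values of $C$ and $\eps$ may change from line to line.

The tagged cell now grows at speed $G_\tau=G(S_\tau,\cdot)$ and jumps at rate $B_\tau=b(S_\tau,\cdot)/S_\tau$. We set
\[
\A_\tau F=G_\tau F'+V_\tau F+B_\tau(\Pi F-F)\,,\qquad
Q_{\sigma,\tau}F(x)=\EE_{\sigma,x}\Big[e^{\int_\sigma^\tau V_s(Y_s)\dif s}F(Y_\tau)\Big]\,,
\]
and $\mu_\tau=\pi_0Q_{0,\tau}$. Then $\pi_\tau=\mu_\tau/\mu_\tau(1)$, and $\mu_\tau(1)$ is non-decreasing.

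Choose $h>0$ such that $m_++h<M$ and $G\ge h$ on $[x_0,m_++h]$. A cell of mass at most $m$ reaches $m$ in a time less than $t_*=M/h$. A cell of mass at least $m$ does not jump during a time $u$ with probability at most
\[
\zeta(u)=\exp\Big(-\frac{v_-}{2D}\int_0^u\theta\big(h\min(s,1)\big)\,\dif s\Big)\,.
\]
For any $\eta>0$ we have $\zeta(u)\le e^{-u/(C_\eta D)}$ for $u\ge\eta$. Hence, for any fixed $L$,
\begin{equation}
\label{eq.zeta}
\sup_u e^{Lu}\zeta(u)\le C\,,\qquad \sup_u u\,e^{Lu}\zeta(u)+\int_0^\infty e^{Lu}\zeta(u)\,\dif u\le\eps\,.
\end{equation}

We call \emph{passage} a time at which $Y=m$. For $Y$ started from any mass at any time $\sigma$, let $\sigma+R$ be the first passage, and let $U(\dif u)$ be the expected number of passages in $\sigma+\dif u$.

\begin{lemma}
\label{lem.passage}
\begin{enumerate}
\item In a time interval of length $T$, there are at most $C(1+T)$ jumps and passages.
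\item For $\eta\in(0,1]$, $Y$ stays above $m$ during a given interval of length $\eta$ with probability at most $Ce^{-1/(C_\eta D)}$. Moreover $\EE[e^{2v_+R};R>t_*+1]\le\eps$.
\item $U(\dif u)\le C\,\dif u$ on $(t_*,\infty)$.
\item There is a constant $T_1>t_*$ such that $U(\dif u)\ge C^{-1}\dif u$ on $[T_1,T_2]$, where $T_2=T_1+t_*+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The process $\log Y$ is bounded, grows at speed at most $v_+$, and decreases by at least $|\log(1-\alpha_0)|$ at each jump. Two passages are separated by a jump.

2. Let $N$ bound the number of jumps in one unit of time. On the event considered, one of the first $N+1$ waiting times is at least $\eta/(N+1)$. This has probability at most $(N+1)\zeta(\eta/(N+1))$. If $R>t_*+k$ for an integer $k$, then $Y$ stays above $m$ during $k$ units of time. By the Markov property, this has probability at most $(Ce^{-1/(CD)})^k$.

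3. A passage occurring later than $\sigma+t_*$ is preceded, less than $t_*$ earlier, by a jump which lands at some $y<m$. Given the past, $y$ has a density bounded by $C$. The derivative of the flow with respect to $y$ lies in $[e^{-Kt_*},e^{Kt_*}]$, and $m$ is crossed at a speed in $[h,KM]$. Hence the travel time from $y$ to $m$ has a derivative in $[-C,-C^{-1}]$, and the time of the resulting passage has a conditional density bounded by $C$. By Point~1, a bounded number of jumps can produce a passage in a given unit interval.

4. Since $q$ is $K$-Lipschitz and $\max q\ge1$, we have $q\ge1/2$ on an interval $[\alpha_1,\alpha_2]$ of length $1/K$. Let
\[
T(\alpha)=\int_{\alpha m}^m\frac{\dif x}{G(0,x)}\,.
\]
Start from $m$ at any time and fix a small $\eta>0$. For $D$ small, the first jump occurs within time $\eta$ with probability at least $1/2$, and it then lands below $m$. Given this jump time, the return time to $m$ is a function of $\alpha$ with derivative in $[-C,-C^{-1}]$. It differs from $T(\alpha)$ by at most $C(\eta+D)$, because $|\partial_SG|\le KG$. Now $T(\alpha_1)-T(\alpha_2)\ge C^{-1}$. So, for $\eta$ and $D$ small, the law of the return time is bounded below by $C^{-1}\dif u$ on an interval $[u_1,u_1+l]$. Here $l>0$ is a constant, and $u_1\le t_*$ depends only on the trait.

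By the strong Markov property, the law of the $k$-th return time is bounded below by $C_k^{-1}\dif u$ on $[ku_1+l,ku_1+(k-1)l]$ for $k\ge3$. These intervals overlap as soon as $k\ge2+t_*/l$. They therefore cover a half-line $[T_0,\infty)$, with $T_0$ a constant. Since $\PP(R\le t_*+1)\ge1/2$, we can take $T_1=T_0+t_*+1$.
\end{proof}

\begin{proposition}
\label{prop.mixing}
For $\sigma\le\tau$ and $F$ bounded,
\begin{equation}
\label{eq.mixing}
\sup Q_{\sigma,\tau}1\le C\inf Q_{\sigma,\tau}1\,,\qquad
\osc\frac{Q_{\sigma,\tau}F}{Q_{\sigma,\tau}1}\le Ce^{-\omega(\tau-\sigma)}\osc F\,,
\end{equation}
where $\osc=\sup-\inf$.
\end{proposition}

\begin{proof}
Fix $\tau$. Let $W_\sigma=Q_{\sigma,\tau}1$ for $\sigma\le\tau$ and $W_\sigma=1$ for $\sigma>\tau$. Since $V\ge0$, $\inf W_\sigma$ is non-increasing in $\sigma$. The ratio $\rho=\sup_{\sigma\ge0}(\sup W_\sigma/\inf W_\sigma)$ is finite. Apply the strong Markov property at each passage in $\sigma+[T_1,T_2]$ and sum. Points 1 and 4 of Lemma~\ref{lem.passage} give
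\[
\inf W_\sigma\ge C^{-1}\int_{T_1}^{T_2}W_{\sigma+u}(m)\,\dif u\,.
\]
Now apply it at the first passage after $\sigma+T_1$. Points 2 and 3 give
\[
\sup W_\sigma\le C\int_{T_1}^{T_2}W_{\sigma+u}(m)\,\dif u+\eps\sup_{s\ge\sigma}W_s(m)\le(C+\eps\rho)\inf W_\sigma\,.
\]
Hence $\rho\le C+\eps\rho$, which proves the first inequality.

Points 1 and 4 also show that, whatever $Y_\sigma$, the law of $Y_{\sigma+T_2}$ is at least $C^{-1}\chi_\sigma$, where $\chi_\sigma$ is the average of $\PP_{\sigma+u,m}(Y_{\sigma+T_2}\in\cdot)$ over $u\in[T_1,T_2]$. The kernels
\[
\hat Q_{\sigma,s}(x,\dif y)=Q_{\sigma,s}(x,\dif y)\,W_s(y)/W_\sigma(x)\,,\qquad\sigma\le s\le\tau\,,
\]
are Markov and satisfy the Chapman--Kolmogorov equation. The first inequality gives $\hat Q_{\sigma,\sigma+T_2}(x,\cdot)\ge C^{-1}\chi_\sigma$. Each such step contracts the oscillation by a factor $1-C^{-1}$, and $\hat Q_{\sigma,\tau}F=Q_{\sigma,\tau}F/Q_{\sigma,\tau}1$.
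\end{proof}

\begin{corollary}
\label{cor.stationary}
For constant $S\in J_D$, $\pi_\tau$ converges to a probability $\pi^S$ which does not depend on $\pi_0$. It is the only probability such that $\pi(\A F)=\pi(V)\pi(F)$ for all $F\in C^1(I)$. With $\lambda(S)=\pi^S(V)$, we have $C^{-1}\le e^{-\lambda(S)\tau}Q_{0,\tau}1\le C$ and $\Lambda(S,c)=S\lambda(S)-D$.
\end{corollary}

\begin{proof}
The number $\pi_\tau(F)$ is an average of $Q_{0,\tau}F/Q_{0,\tau}1$. By \eqref{eq.mixing}, any two solutions are $Ce^{-\omega\tau}$-close in total variation. This applies to $\pi_\tau$ and $\pi_{\tau+s}$, and gives the existence and uniqueness of a stationary solution. Then $\pi^S(Q_{0,\tau}1)=e^{\lambda(S)\tau}$, and the last claims follow from \eqref{eq.mixing} and \eqref{eq.fk}.
\end{proof}

\subsection{Response to the variations of the substrate}

Let $\ell=\log S$ and $T_*=t_*+2$. We write $\norme{\dot\pi_\tau}$ for the supremum of $|\frac{\dif}{\dif\tau}\pi_\tau(F)|$ over $\norme F_\infty+\norme{F'}_\infty\le1$. The next estimate is the key step.

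\begin{proposition}
\label{prop.response}
For $\tau\ge T_*$,
\begin{equation}
\label{eq.response}
\norme{\dot\pi_\tau}\le C_De^{-\omega\tau}+\int_{T_*}^\tau\big(\eps e^{-\omega(\tau-\sigma)}+k(\tau,\sigma)\big)|\dot\ell_\sigma|\,\dif\sigma\,,
\end{equation}
where $0\le k\le C/D$, $k(\tau,\sigma)=0$ for $\tau>\sigma+1$, and $\int_\sigma^\infty k(\tau,\sigma)\,\dif\tau\le\eps$.
\end{proposition}

Note that $B$ is of order $1/D$, and that its relative variation is of the order of that of $S$. The smallness in \eqref{eq.response} comes from a cancellation in $\Pi F-F$ and from the fact that few cells are able to divide.

\begin{proof}
\emph{Step 1: a formula for the derivative.} Let $F\in C^1(I)$ and $\delta>0$. Differentiating $\sigma\mapsto\mu_{\sigma+\delta}(Q_{\sigma,\tau}F)$ gives
\[
\mu_{\tau+\delta}(F)-\mu_\tau(F)=(\mu_{T_*+\delta}-\mu_{T_*})(Q_{T_*,\tau}F)+\int_{T_*}^\tau\mu_{\sigma+\delta}\big((\A_{\sigma+\delta}-\A_\sigma)Q_{\sigma,\tau}F\big)\dif\sigma\,.
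\]
Fix $\tau$. After subtracting a constant from $F$, we may assume that $\pi_\tau(F)=0$ and $\norme F_\infty+\norme{F'}_\infty\le2$. We divide by $\delta\,\mu_\tau(1)$ and let $\delta\to0$. With $H_\sigma=Q_{\sigma,\tau}F\;\mu_\sigma(1)/\mu_\tau(1)$, we obtain
\begin{equation}
\label{eq.derivative}
\frac{\dif}{\dif\tau}\pi_\tau(F)=\pi_{T_*}(\A_{T_*}H_{T_*})+\int_{T_*}^\tau\pi_\sigma(\dot\A_\sigma H_\sigma)\,\dif\sigma\,.
\end{equation}
Assumptions~\ref{hyp} give $|\dot G|\le CD|\dot\ell|$ and $|\dot B|\le CB|\dot\ell|$. Hence
\begin{equation}
\label{eq.Adot}
|\dot\A_\sigma H|\le C|\dot\ell_\sigma|\,\big(D|H'|+D|H|+B_\sigma|\Pi H-H|\big)\,.
\end{equation}

Fix also $\sigma$, and let $u_s=Q_{s,\tau}F\;\mu_\sigma(1)/\mu_\tau(1)$ for $s\in[\sigma,\tau]$, so that $u_\sigma=H_\sigma$. We have $\mu_s(u_s)=0$, and $Q_{s,\tau}1\le C\mu_\tau(1)/\mu_s(1)\le C\mu_\tau(1)/\mu_\sigma(1)$. Thus \eqref{eq.mixing} yields
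\begin{equation}
\label{eq.sup}
\norme{u_s}_\infty+\norme{(\Pi u_s)'}_\infty\le Ce^{-\omega(\tau-s)}\,,\qquad\norme{u_\tau'}_\infty\le2\,.
\end{equation}
For the second term, we used that $\Pi$ has the Lipschitz density $2y\,q(y/x)/x^2$. Let $x_s$ be the growth flow started from $x$ at time $\sigma$, and $Z_s=\exp(-\int_\sigma^sB_{s'}(x_{s'})\,\dif s')$. Along the flow $e^{\int V}=x_s/x$, so conditioning on the first jump gives
\begin{equation}
\label{eq.firstjump}
u_\sigma(x)=Z_\tau\frac{x_\tau}xu_\tau(x_\tau)+\int_\sigma^\tau Z_sB_s(x_s)\frac{x_s}x\,\Pi u_s(x_s)\,\dif s\,.
\end{equation}

\emph{Step 2: the gradient.} Let $w=w(s)$ be the time spent by the flow above $m$ before time $s$. Then $s-\sigma\le t_*+w$ and $Z_s\le\zeta(w)$. Moreover
\[
|\partial_xx_s|\le Ce^{Kw}\,,\qquad|\partial_x(B_s(x_s))|\le\frac CDe^{Kw}1_{\{w>0\}}\,,\qquad|\partial_xZ_s|\le\frac CDwe^{Kw}Z_s
\]
for $s>\sigma$. Let $L=K+\omega$ and $\psi(w)=(1+w/D)e^{Lw}$. Differentiating \eqref{eq.firstjump} and using \eqref{eq.sup}, we get
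\[
|u_\sigma'(x)|\le Ce^{-\omega(\tau-\sigma)}\Big(\sup_w\zeta\psi+\int_\sigma^\tau Z_sB_s(x_s)\psi(w(s))\,\dif s+\frac1D\int_0^\infty\zeta(w)e^{Lw}\dif w\Big)\,.
\]
As $Z_sB_s(x_s)=-\partial_sZ_s$, the middle integral is at most $\psi(0)+\int_0^\infty\zeta\psi'$. By \eqref{eq.zeta}, the bracket is at most $C+\eps/D$. Therefore
\begin{equation}
\label{eq.gradient}
D\norme{H_\sigma'}_\infty+D\norme{H_\sigma}_\infty\le\eps e^{-\omega(\tau-\sigma)}\,.
\end{equation}
In particular, the first term in \eqref{eq.derivative} is bounded by $C_De^{-\omega\tau}$.

\emph{Step 3: the cancellation.} Let $m'=m/(1-\alpha_0)$, let $x\in I$ satisfy $m<x\le m'$, and write $B=B_\sigma(x)$. The measure $\Pi(x,\cdot)$ is carried by $[x_0,m]$, where there is no division. Hence
\[
\partial_s\Pi u_s(x)=-\Pi(G_su_s'+V_su_s)(x)\,,
\]
which is bounded by $C\norme{u_s}_\infty$ after an integration by parts. With \eqref{eq.sup}, this gives
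\[
\Big|\frac{x_s}x\Pi u_s(x_s)-\Pi u_\sigma(x)\Big|\le C(s-\sigma)e^{-\omega(\tau-s)}\,.
\]
Let $J$ be the waiting time before the first jump. By \eqref{eq.firstjump},
\[
|u_\sigma(x)-\Pi u_\sigma(x)|\le Ce^{-\omega(\tau-\sigma)}\EE[Je^{\omega J}]+C\,\PP(J>\tau-\sigma)\,.
\]
Assumptions~\ref{hyp} imply $B_s(x_s)\ge B/C$ for $s\ge\sigma$, since the ratio of the endpoints of $J_D$ is a constant. So
\[
\PP(J>u)\le\min\big(e^{-Bu/C},\zeta(u)\big)\le e^{-Bu/(2C)}\zeta(u)^{1/2}\,,
\]
and $\EE[Je^{\omega J}]\le C/B$ by \eqref{eq.zeta}. For $u>1$, we also have $B\zeta(u)\le Ce^{-\omega u}$. Therefore
\begin{equation}
\label{eq.cancel}
B\,|\Pi H_\sigma-H_\sigma|(x)\le Ce^{-\omega(\tau-\sigma)}+1_{\{\tau-\sigma\le1\}}\,CBe^{-B(\tau-\sigma)/C}\,.
\end{equation}
For $x>m'$ we use instead the crude bound $(C/D)e^{-\omega(\tau-\sigma)}$.

\emph{Step 4: few cells can divide.} For $\sigma\ge T_*$, we have $\pi_\sigma(\cdot)\le e^{v_+T_*}\sup_x\PP_{\sigma-T_*,x}(Y_\sigma\in\cdot)$. If $Y_\sigma>m$, then either there is a passage in $[\sigma-\eta,\sigma]$, or $Y$ stays above $m$ on this interval. By Lemma~\ref{lem.passage}, this has probability at most $C\eta+Ce^{-1/(C_\eta D)}$ for any $\eta\in(0,1]$. If $Y_\sigma>m'$, then $Y$ has stayed above $m$ for a time at least $\alpha_0m_-/(KM)$, because its jumps are negative. Hence
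\[
\pi_\sigma(x>m)\le\eps\,,\qquad\pi_\sigma(x>m')\le Ce^{-1/(CD)}\,.
\]
Integrating the bounds of Step~3 gives
\[
\pi_\sigma\big(B_\sigma|\Pi H_\sigma-H_\sigma|\big)\le\eps e^{-\omega(\tau-\sigma)}+1_{\{\tau-\sigma\le1\}}\,C\pi_\sigma\big(B_\sigma e^{-B_\sigma(\tau-\sigma)/C}\big)\,.
\]
The last term is at most $C/D$, and its integral in $\tau$ is at most $C\pi_\sigma(x>m)\le\eps$. We conclude with \eqref{eq.derivative}, \eqref{eq.Adot} and \eqref{eq.gradient}.
\end{proof}

Since $v_\tau=\pi_\tau(V_\tau)$, we also have
\begin{equation}
\label{eq.vdot}
|\dot v_\tau|\le C\norme{\dot\pi_\tau}+CD|\dot\ell_\tau|\,.
\end{equation}

\subsection{Proof of Theorem~\ref{th.ce}}

\emph{Step 1: the break-even concentration.} Let $S_1,S_2\in J_D$. Consider a monotone $C^1$ path equal to $S_1$ before time $T$ and to $S_2$ after time $T+1$. We integrate \eqref{eq.vdot} and \eqref{eq.response} over $[T,\infty)$ and let $T\to\infty$. By Corollary~\ref{cor.stationary},
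\[
|\lambda(S_2)-\lambda(S_1)|\le\eps\,|\log S_2-\log S_1|\,.
\]
As $\lambda\ge v_-$, the function $S\lambda(S)$ is continuous and strictly increasing on $J_D$ for $D$ small. By Lemma~\ref{lem.apriori}, $v_-S\le\Lambda(S,c)+D\le v_+S$ for all $S\in(0,\Sin]$. Hence $\Lambda(\cdot,c)$ has a unique zero $S^*_c$, it lies in $J_D$, and $\Lambda(S,c)$ has the sign of $S-S_c^*$. Setting $r_c^*(\dif x)=(\Sin-S_c^*)\,\pi^{S_c^*}(\dif x)/x$ defines an equilibrium.

\medskip
\emph{Step 2: the substrate has bounded variation.} Consider a solution with $X_0\in[1/R,R]$, and take the time $t_0$ of Lemma~\ref{lem.apriori} as the origin of $\tau$. The constants $C_D$ may now depend on $R$. The previous estimates apply to each strain $i$. We set
\[
p_i=\frac{X^i}X\,,\qquad\bar v=\sum_ip_iv^i\,,\qquad w=\sum_ip_i|\dot v^i|\,,\qquad\Phi=\log\frac{S\bar v}D\,.
\]
Then $|\Phi|\le C$ and $\dot p_i=(v^i-\bar v)p_i$, so that
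\begin{equation}
\label{eq.fisher}
\dot{\bar v}=\sum_ip_i(v^i-\bar v)^2+\sum_ip_i\dot v^i\ge-w\,.
\end{equation}
By \eqref{eq.balance}, the equation for the substrate reads
\begin{equation}
\label{eq.ell}
\dot\ell=\frac{DX}{S^2}(1-e^\Phi)+\xi\,,\qquad\xi=\frac{Dz}{S^2}\,.
\end{equation}
Since $\tau\le2D(t-t_0)/v_-$, we have $|\xi|\le C_De^{-\omega\tau}$, after reducing $\omega$ if necessary.

By \eqref{eq.ell}, $\dot\ell\le|\xi|$ when $\Phi\ge0$ and $\dot\ell\ge-|\xi|$ when $\Phi<0$. Moreover $\dot\ell=\dot\Phi-\dot{\bar v}/\bar v\le\dot\Phi+w/v_-$ by \eqref{eq.fisher}. Hence, almost everywhere,
\[
(\dot\ell)_+\le1_{\{\Phi<0\}}\dot\ell+|\xi|\le\frac{\dif}{\dif\tau}\min(\Phi,0)+\frac w{v_-}+|\xi|\,.
\]
Now $|\dot\ell|=2(\dot\ell)_+-\dot\ell$, and $\ell$ and $\Phi$ are bounded. So, for any $T\ge T_*$,
\begin{equation}
\label{eq.bv1}
\int_{T_*}^T|\dot\ell|\le C_D+\frac2{v_-}\int_{T_*}^Tw\,.
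\end{equation}
On the other hand, $p_i(\tau)\le e^{v_+}p_i(\sigma)$ for $\tau\in[\sigma,\sigma+1]$. The kernels $k^i$ of Proposition~\ref{prop.response} therefore satisfy $\int_\sigma^\infty\sum_ip_i(\tau)k^i(\tau,\sigma)\,\dif\tau\le\eps$. By \eqref{eq.response}, \eqref{eq.vdot} and Fubini's theorem,
\begin{equation}
\label{eq.bv2}
\int_{T_*}^Tw\le C_D+\eps\int_{T_*}^T|\dot\ell|\,,
\end{equation}
where $\eps$ does not depend on $d$, on the traits or on the initial condition. For $D$ small we have $\eps\le v_-/4$, and \eqref{eq.bv1}--\eqref{eq.bv2} give $\int_{T_*}^\infty|\dot\ell|\le C_D$.

\medskip
\emph{Step 3: identification of the limit.} By Step~2, $S$ converges to some $S_\infty\in J_D$. By \eqref{eq.response}, $\int_{T_*}^\infty\norme{\dot\pi^i}<\infty$, so $\pi^i_\tau$ converges. For $F\in C^1(I)$, the derivative
\[
\frac{\dif}{\dif\tau}\pi^i_\tau(F)=\pi^i_\tau(\A_\tau F)-\pi^i_\tau(V_\tau)\pi^i_\tau(F)
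\]
then has a limit, which must be $0$. By Corollary~\ref{cor.stationary}, $\pi^i_\tau$ converges to the stationary distribution of the trait $c_i$ at $S_\infty$. Hence $\frac{\dif}{\dif t}\log X^i_t\to\Lambda(S_\infty,c_i)$. None of these limits is positive, because $X$ is bounded. One of them is zero, because $X_t\to\Sin-S_\infty>0$. By Step~1, $S_\infty=\min_iS^*_{c_i}$, and Point~2 follows. The case $d=1$ shows that the equilibrium $E_c$ is unique.

\medskip
\emph{Step 4: exponential convergence for $d=1$.} Here $\dot\Phi=\dot\ell+\dot v/v$, and \eqref{eq.ell} gives
\[
\frac{\dif}{\dif\tau}|\Phi|\le-|\dot\ell|+2|\xi|+\frac{|\dot v|}{v_-}\quad\text{a.e.}\,,\qquad|\Phi|\le C_D(|\dot\ell|+|\xi|)\,.
\]
For $\tau\ge T_*$, let
\[
\Psi(\tau)=e^{-\omega\tau}+|\dot\ell_\tau|+\int_{T_*}^\tau e^{-\omega(\tau-\sigma)}|\dot\ell_\sigma|\,\dif\sigma\,.
\]
Splitting the integral in \eqref{eq.response} at time $\tau$ gives $\int_\tau^\infty|\dot v|\le C_D\Psi(\tau)+\eps\int_\tau^\infty|\dot\ell|$. Integrating the inequality for $|\Phi|$ over $[\tau,\infty)$, we deduce that $\int_\tau^\infty|\dot\ell|\le C_D\Psi(\tau)$, and then that
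\[
\int_\tau^\infty\Psi\le C_D\Psi(\tau)\,.
\]
So $\int_\tau^\infty\Psi$ decays exponentially, and its value at $T_*$ is at most $C_D$. Since $|\dot\ell|+\norme{\dot\pi}\le C_D\Psi$, both $S$ and $\pi$ converge exponentially fast and uniformly. So does $X$, by \eqref{eq.balance}. This proves Point~1.

\medskip
\emph{Step 5: the limit $D\to0$.} Take $S=S^*_c$ constant, so that $\lambda=\lambda(S)=D/S_c^*$. Start the tagged cell from $m$ and let $R'$ be its first return time to $m$. By \eqref{eq.zeta} and Lemma~\ref{lem.passage}, $\EE[e^{2v_+R'}]\le C$. Let $\hat W$ be the Laplace transform of $\tau\mapsto Q_{0,\tau}1(m)$. The Markov property at $R'$ gives, for $s>\lambda$,
\[
0\le\hat W(s)\Big(1-\EE\big[e^{\int_0^{R'}V-sR'}\big]\Big)=\int_0^\infty e^{-s\tau}\,\EE\big[e^{\int_0^\tau V};R'>\tau\big]\dif\tau\le C\,.
\]
By Corollary~\ref{cor.stationary}, $\hat W(s)\to\infty$ as $s\downarrow\lambda$. Hence $\EE[\exp(\int_0^{R'}V-\lambda R')]=1$. With probability $1-\eps$, the first jump occurs within a time $\eps$ and lands below $m$. In that case $\exp\int_0^{R'}V=1/\alpha$ and $|R'-T(\alpha)|\le\eps$, with $T(\alpha)$ as in the proof of Lemma~\ref{lem.passage}. The complementary event contributes at most $\eps$, by the Cauchy--Schwarz inequality. Thus
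\[
\Big|2\int_0^1q(\alpha)e^{-\lambda T(\alpha)}\dif\alpha-1\Big|\le\eps\,.
\]
The left-hand side of \eqref{eq.lambda0} is decreasing in $\lambda_0$. It equals $2$ at $0$, and it is at most $1$ at $v_+$ because $v_+T(\alpha)\ge\log(1/\alpha)$. Its derivative is at most $-C^{-1}$ on $[0,v_+]$. Point~3 follows. \qed

\begin{remark}
The inequality \eqref{eq.bv1} uses only the mass balance, the common removal rate and the bounds of Lemma~\ref{lem.apriori}. In any structured chemostat with these features, the substrate converges as soon as \eqref{eq.bv2} holds with a constant smaller than $v_-/2$ in place of $\eps$.
\end{remark}

\section{Trait substitution sequence}
\label{sec.tss}

In this section $D>0$ is arbitrary. We assume the following exclusion property, which holds for $D\le D_0$ by Theorem~\ref{th.ce}.

\begin{hypotheses}
\label{hyp.excl}
For any $c\in\C$, the system \eqref{eq.pde} with the single trait $c$ has an equilibrium $E_c=(S^*_c,r^*_c)$, with $r_c^*\ne0$ and $c\mapsto E_c$ measurable, such that:
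\begin{enumerate}
\item the solutions starting in some neighborhood of $E_c$ converge to $E_c$ uniformly;
\item if $\Lambda(S^*_c,c')>0$, then $\Lambda(S^*_{c'},c)<0$; moreover, along any solution with traits $c$ and $c'$ in which $c'$ is present, the population $c$ tends to $0$ and the rest of the state tends to $E_{c'}$.
\end{enumerate}
\end{hypotheses}

Let $p(c,c',y)$ be the extinction probability of the branching process started from one cell of trait $c'$ and mass $y$, in the constant environment $S^*_c$. The trait substitution sequence $(\Gamma_t)_{t\ge0}$ is the Markov process on $\C$ which jumps from $c$ to $\dif c'$ at rate
\begin{equation}
\label{eq.tss}
\kappa(c,\dif c')\int_I\int_0^1b(S^*_c,c,x)\,q(c,\alpha)\,\big(1-p(c,c',\alpha x)\big)\,\dif\alpha\;r^*_c(\dif x)\,.
\end{equation}

\begin{theorem}
\label{th.tss}
Under Assumptions~\ref{hyp} and~\ref{hyp.excl}, suppose that
\[
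n\gamma_n\log n\to0\,,\qquad\frac1n\log\gamma_n\to0\,.
\]
Suppose that the initial population has a single trait $c_0$, and that the initial state converges to a point in the basin of attraction of $E_{c_0}$. Then, in the sense of finite-dimensional distributions,
\[
\big(S^n_{t/(n\gamma_n)},\,\nu^n_{t/(n\gamma_n)}\big)_{t>0}\xrightarrow[n\to\infty]{}\big(S^*_{\Gamma_t},\,\delta_{\Gamma_t}\otimes r^*_{\Gamma_t}\big)_{t>0}\,,\qquad\Gamma_0=c_0\,.
\]
\end{theorem}

\begin{corollary}
\label{cor.tss}
For $D\le D_0$, this convergence holds under Assumptions~\ref{hyp} alone, for any non-zero limiting initial population. The factor multiplying $\kappa(c,\dif c')$ in \eqref{eq.tss} is positive if and only if $S^*_{c'}<S^*_c$.
\end{corollary}

From now on, constants may depend on $D$ and on the traits involved, but not on $n$.

\subsection{Constant environment}

\begin{lemma}
\label{lem.constant}
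Let $S\in(0,\Sin]$, $c\in\C$ and $\Lambda=\Lambda(S,c)$.
\begin{enumerate}
\item $C^{-1}e^{\Lambda t}\le P_t^{S,c}1\le Ce^{\Lambda t}$ on $I$.
\item If $\Lambda>0$ (resp.\ $\Lambda<0$), there are $\lambda,\eta>0$ and a positive $\varphi\in C^1(I)$ such that $L_{S',c}\varphi\ge\lambda\varphi$ (resp.\ $L_{S',c}\varphi\le-\lambda\varphi$) whenever $|S'-S|\le\eta$.
\item The size $N_t$ of the branching process tends a.s.\ to $0$ or to $\infty$. It tends a.s.\ to $0$ if $\Lambda\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The function $u_t=e^{Dt}P_t1\ge1$ is the expected number of cells without washout. It is non-decreasing in $t$, and $u_{t+T}\le C_Tu_t$. Let $y=\max(m,(1-\alpha_0)M)<M$, $x\in I$ and $z\in[m,y]$. With a probability bounded below, a descendant of $x$ has mass $z$ before a fixed time $T$. Indeed, a bounded number of divisions in quick succession produces a cell of mass at most $m$, which can then grow to $z$ without dividing. Hence $u_t(z)\le Cu_{t+T}(x)\le Cu_t(x)$. For $z<m$, we have $u_t(z)\le u_t(m)$. For $z>y$, conditioning on the first division gives $u_t(z)\le1+2\sup_{[x_0,y]}u_t$. Thus $\sup u_t\le C\inf u_t$. We conclude since $\sup u_t$ is submultiplicative and $\inf u_t$ is supermultiplicative.

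2. For $\varphi=\int_0^Te^{-\Lambda t/2}P_t1\,\dif t$, we have $L_{S,c}\varphi-\frac\Lambda2\varphi=e^{-\Lambda T/2}P_T1-1$. For $T$ large, this has the sign of $\Lambda$. It remains to take $\lambda=|\Lambda|/3$ and to use the continuity of $L_{S',c}\varphi$ in $S'$.

3. Given the past, the probability of extinction is at least $(D/(D+KM))^{N_t}$. By L\'evy's zero-one law, $N_t\to\infty$ on the survival event. If $\Lambda\le0$, then $\EE N_t\le C$, and this event is negligible by Fatou's lemma.
\end{proof}

\subsection{Stability of the resident population}

In this subsection and the next, there is no mutation and there are two traits $c$ and $c'$. We denote the state by $\mathbf Z^n=(S^n,\nu^{n,c},\nu^{n,c'})$.

\begin{lemma}
\label{lem.concentration}
For any $T,R,\eta>0$, there is $\delta>0$ such that, for $n$ large and any initial state with biomass at most $R$,
\[
\PP\Big(\sup_{t\le T}\operatorname{dist}(\mathbf Z^n_t,\Theta_t\mathbf Z^n_0)>\eta\Big)\le e^{-\delta n}\,.
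\]
\end{lemma}

\begin{proof}
Let $(f_j)$ be dense in $C^1(I)$, with $f_1=\id$. Stop the process when the biomass reaches $R'=R+\Sin+3$. For $i\in\{c,c'\}$,
\[
\mathcal M^{i,j}_t=\crochet{\nu^{n,i}_t,f_j}-\crochet{\nu^{n,i}_0,f_j}-\int_0^t\crochet{\nu^{n,i}_s,L_{S^n_s,i}f_j}\,\dif s
\]
is a martingale. On $[0,T]$, its jumps and its predictable quadratic variation are bounded by $C_j/n$. Fix $j_0$ and $\eta'\le1/2$. By Bernstein's inequality for martingales, we have $|\mathcal M^{i,j}|\le\eta'$ on $[0,T]$ for all $i$ and all $j\le j_0$, outside an event of exponentially small probability. The sum $\Sigma$ of the substrate and the biomass satisfies $\dif\Sigma=D(\Sin-\Sigma)\dif t+\dif\mathcal M^{c,1}+\dif\mathcal M^{c',1}$. So $\Sigma\le R'-1$ outside this event, and the process is not stopped.

We claim that, for suitable $j_0$ and $\eta'$, any path which satisfies these bounds and the equation for the substrate is $\eta$-close to the deterministic solution with the same initial state. Otherwise, there is a sequence of paths for which this fails, with $j_0\to\infty$ and $\eta'\to0$. These paths take values in a compact set and are asymptotically equicontinuous. A subsequence converges uniformly, and its limit solves \eqref{eq.pde}. This contradicts the uniqueness of solutions and the continuity of $\Theta$.
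\end{proof}

\begin{lemma}
\label{lem.trap}
For any $\eta>0$, there are $\eta_1,\eta_2,\delta>0$ with the following property for $n$ large. If $(S^n,\nu^{n,c})$ starts within $\eta_1$ of $E_c$, then, with probability at least $1-e^{-\delta n}$, it stays within $\eta$ of $E_c$ until time $e^{\delta n}$ or until the biomass of $c'$ reaches $\eta_2$.
\end{lemma}

\begin{proof}
Uniform attraction and the continuity of $\Theta$ provide $\eta_1$ and $T$ such that, in the absence of $c'$, the solutions starting within $\eta_1$ of $E_c$ stay within $\eta/2$ of $E_c$, and are within $\eta_1/2$ of it at time $T$. By uniform continuity, there is $\eta_2$ such that the same holds on $[0,T]$, with $2\eta/3$ and $2\eta_1/3$, when the initial biomass of $c'$ is at most $\eta_2$. We apply Lemma~\ref{lem.concentration} on the successive intervals $[jT,(j+1)T]$. A union bound over $j\le e^{\delta n}/T$ concludes, for $\delta$ small.
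\end{proof}

\subsection{Invasion and substitution}

We fix a sequence $t_n$ such that $t_n/\log n\to\infty$ and $n\gamma_nt_n\to0$. In particular $\log t_n=o(n)$.

\begin{proposition}
\label{prop.invasion}
Suppose that $(S^n_0,\nu_0^{n,c})\to E_c$, and that there is initially a single cell of trait $c'$, with mass $y_n\to y$. Let $p=p(c,c',y)$ and $\eta>0$. With probability tending to $p$, the trait $c'$ is extinct at time $t_n$ and the state is within $\eta$ of $E_c$. With probability tending to $1-p$, the trait $c$ is extinct at time $t_n$ and the state is within $\eta$ of $E_{c'}$.
\end{proposition}

\begin{proof}
The two events are disjoint, so it suffices to prove lower bounds. We may assume $\eta$ small.

\emph{Step 1: the branching phase.} Fix $T$. By Lemma~\ref{lem.concentration}, $(S^n,\nu^{n,c})\to E_c$ in probability, uniformly on $[0,T]$. We drive the cells of trait $c'$ and the branching process in the environment $S_c^*$ by the same Poisson measures. The number of events is tight, and $g$ and $b$ are Lipschitz. Hence the two genealogies coincide on $[0,T]$ with probability tending to $1$. By Lemma~\ref{lem.constant}, as $T\to\infty$,
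\[
\PP(N_T=0)\to p\,,\qquad\PP(N_T\ge k)\to1-p\quad\text{for any }k\ge1\,.
\]
If $c'$ is extinct at time $T$, Lemma~\ref{lem.trap} keeps the state near $E_c$ until time $t_n$. This proves the first lower bound. It also ends the proof if $\Lambda(S^*_c,c')\le0$, since then $p=1$. We now assume $\Lambda(S^*_c,c')>0$ and restart the process at time $T$, with at least $k$ cells of trait $c'$.

\emph{Step 2: growth of the mutant.} Let $\varphi$ and $\lambda$ be given by Lemma~\ref{lem.constant} for $(S_c^*,c')$, and let $\eta_2$ be given by Lemma~\ref{lem.trap}. The process $\Xi_t=n\crochet{\nu^{n,c'}_t,\varphi}$ has bounded jumps, which occur at a rate at most $C\Xi_t$. While $|S^n-S^*_c|\le\eta$, its drift is at least $\lambda\Xi_t$. By Taylor's formula, there is a constant $k_0$, larger than twice the jumps, such that the drift of $1/\Xi$ is at most
\[
-\frac\lambda\Xi+\frac C{\Xi^2}\le-\frac\lambda{2\Xi}\qquad\text{for }\Xi\ge k_0\,.
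\]
Let $\varsigma$ be the first time at which $\Xi<k_0$, or the biomass of $c'$ reaches $\eta_2$, or $(S^n,\nu^{n,c})$ leaves the $\eta$-neighborhood of $E_c$. The process $e^{\lambda t/2}/\Xi_t$, stopped at $\varsigma$, is a supermartingale with initial value at most $C/k$. As $\Xi\le Cn$ before $\varsigma$,
\[
\PP(\varsigma<\infty,\ \Xi_\varsigma<k_0)\le\frac{Ck_0}k\,,\qquad\PP(\varsigma>t_n/3)\le Cne^{-\lambda t_n/6}\to0\,.
\]
By Lemma~\ref{lem.trap}, with probability at least $1-Ck_0/k-o(1)$, the biomass of $c'$ reaches $\eta_2$ before time $t_n/3$, with $(S^n,\nu^{n,c})$ within $\eta$ of $E_c$.

\emph{Step 3: competition.} The states reached in Step~2 lie in a compact set on which $c'$ is present. Let $\mathcal U$ be an open neighborhood of the state in which $c$ is absent and the rest equals $E_{c'}$. By Assumptions~\ref{hyp.excl}, the open sets $\Theta_t^{-1}(\mathcal U)$, $t\ge0$, cover this compact set, so finitely many of them do. By Lemma~\ref{lem.concentration}, the process therefore enters any prescribed neighborhood of this state in bounded time, with probability tending to~$1$.

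\emph{Step 4: extinction of the resident.} Let $\eta_1'$ and $\eta'_2$ be given by Lemma~\ref{lem.trap} with $c$ and $c'$ exchanged. By Step~3, we may restart with $(S^n,\nu^{n,c'})$ within $\eta'_1$ of $E_{c'}$, and with a biomass of $c$ less than an arbitrary $\eta_3>0$. Since $\Lambda(S^*_{c'},c)<0$, Lemma~\ref{lem.constant} provides $\tilde\varphi$ and $\tilde\lambda>0$ such that $e^{\tilde\lambda t}\crochet{\nu^{n,c}_t,\tilde\varphi}$ is a supermartingale as long as $|S^n-S^*_{c'}|\le\eta$. The probability that the biomass of $c$ reaches $\eta_2'$ before this condition fails is at most $C\eta_3/\eta_2'$. The probability that the condition holds up to time $t_n/3$ and that $c$ is then still present is at most $Cne^{-\tilde\lambda t_n/3}\to0$. Lemma~\ref{lem.trap} thus shows that, with probability at least $1-C\eta_3/\eta_2'-o(1)$, the trait $c$ is extinct at the original time $t_n$ and the state is within $\eta$ of $E_{c'}$.

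We let $n\to\infty$, $\eta_3\to0$, $T\to\infty$ and $k\to\infty$, in this order.
\end{proof}

\subsection{Proof of Theorem~\ref{th.tss}}

Consider a population with a single trait $c$, whose initial state converges to a point in the basin of $E_c$. Up to the first mutation, it coincides with the process without mutation in which each division is marked independently with probability $\gamma_n$. Fix $\eta,t>0$. We have $t/(n\gamma_n)\le e^{\delta n}$ for any $\delta>0$ and $n$ large. By Lemmas~\ref{lem.concentration} and~\ref{lem.trap}, with probability tending to $1$, this process has bounded biomass up to time $t/(n\gamma_n)$ and is within $\eta$ of $E_c$ after a bounded time.

On the time scale $1/(n\gamma_n)$, the compensator of the marked divisions thus converges in probability to the deterministic measure
\[
\dif s\;b(S^*_c,c,x)\,r^*_c(\dif x)\;q(c,\alpha)\,\dif\alpha\,.
\]
Hence the rescaled time of the first mutation, the mass $x$ of the mother and the proportion $\alpha$ converge in law to the first point of a Poisson process with this intensity. Its total rate is $\beta_c=\crochet{r^*_c,b(S^*_c,c,\cdot)}$. Taking $f=1$ in \eqref{eq.pde} gives $\beta_c=D\crochet{r_c^*,1}\in(0,D\Sin/x_0]$. The trait $c'$ of the mutant is independent of these variables and has law $\kappa(c,\cdot)$. At the mutation time, the resident state converges in probability to $E_c$.

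The expectation of $S^n+\crochet{\nu^n,\id}$ relaxes to $\Sin$ as in \eqref{eq.balance}, so the expected number of cells is $O(n)$. A second mutation therefore occurs within a time $t_n$ with probability $O(n\gamma_nt_n)\to0$. We condition on $c'$ and apply Proposition~\ref{prop.invasion}. This proposition holds along any convergent sequence of initial data, so it applies to data converging in law. After a time $t_n$, which is negligible on the mutation time scale, the population has again a single trait with probability tending to $1$, and it is arbitrarily close to the corresponding equilibrium. Given $(x,\alpha,c')$, this trait is $c'$ with limiting probability $1-p(c,c',\alpha x)$, and $c$ otherwise.

We iterate this argument with the strong Markov property, using dominated convergence in the traits. For any $k$, the first $k$ rescaled mutation times and the successive resident traits converge in law, against bounded test functions which are continuous in the times and measurable in the traits. The limit is the chain which waits an exponential time of parameter $\beta_c$ and then moves as above. The rates $\beta_c$ are bounded, so this chain does not explode, and it is the process with jump rates \eqref{eq.tss}. Almost surely, a given $t>0$ is not one of its event times. Hence, with probability tending to $1$, the time $t/(n\gamma_n)$ falls outside the initial transient and the invasion periods, and the state is then within $\eta$ of the equilibrium of the current trait. This proves the convergence of the finite-dimensional distributions. \qed

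\begin{proof}[Proof of Corollary~\ref{cor.tss}]
Theorem~\ref{th.ce} gives Assumptions~\ref{hyp.excl}. The map $c\mapsto E_c$ is measurable as a pointwise limit of solutions, and the basin of $E_c$ contains every non-zero population. Moreover, $\Lambda(S^*_c,c')>0$ if and only if $S^*_{c'}<S^*_c$. It remains to check the invasion criterion of \citet{campillo2016} in our setting. If $\Lambda(S^*_c,c')\le0$, then $p(c,c',\cdot)=1$ by Lemma~\ref{lem.constant}. Otherwise $\EE N_t\to\infty$, so the branching process reaches any size $k$ with positive probability. The supermartingale of Step~2 of Proposition~\ref{prop.invasion}, in the constant environment $S_c^*$, shows that it then survives with probability at least $1-Ck_0/k$. Hence $p(c,c',\cdot)<1$.
\end{proof}

\end{document}
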